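# A short proof of the edge bound for unbalanced bipartite 1-planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Ouyang and Dong proved that a bipartite 1-planar graph with $n$ vertices, whose smaller part has size $x\ge 2$, has at most $2n+4x-12$ edges. We prove this with one redrawing step and one random ordering. The only result we use is the bound $2n-4$ for planar bipartite graphs.

## 1. Introduction

Graphs are finite and simple. As in [5], in a drawing no edge crosses itself and edges with a common end do not cross. A drawing is *1-planar* if each edge is crossed at most once. A graph is *1-planar* if it has such a drawing.

**Theorem** (Huang, Ouyang and Dong [5]). *Let $G$ be a bipartite 1-planar graph with $m$ edges and parts $X,Y$ of sizes $x,y$, where $2\le x\le y$. Then*
$$m\le 6x+2y-12=2|V(G)|+4x-12 .$$
*The bound is best possible: it is attained for all such $x,y$ with $y\ge 6x-12$.*

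### Previous results

Karpov [6] proved that a bipartite 1-planar graph with $n\ge4$ vertices has at most $3n-8$ edges. Czap, Przybyło and Škrabuľáková [4] proved the bound $2n+6x-16$. For $x\ge3$ and $y\ge 6x-12$, they constructed graphs with $2n+4x-12$ edges and conjectured that these are optimal.

Huang, Ouyang and Dong [5] settled the conjecture by proving the Theorem. They build an auxiliary plane multigraph on $X$, exclude its separating 2-cycles by induction, bound its edge multiplicities, and classify the drawings inside its triangular faces. Their proof takes five propositions, three lemmas and seven claims. It also uses the result of Czap and Hudák [3] that $K_{3,7}$ is not 1-planar.

A second route is through a lemma of Biedl and Wittnebel [2]. Let $T$ be a nonempty independent set of vertices of degree at least 3 in a 1-planar graph with vertex set $V$, and let $t_d$ of them have degree $d$. The lemma states that
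$$2t_3+\sum_{d\ge4}(3d-6)t_d\le 12|V\setminus T|-24 .$$
This stronger inequality gives the upper bound once the vertices of $Y$ of degree at most 2 are deleted. Its proof augments the drawing and then applies a charging scheme.

These are the two proofs I know, and neither is used below. I could not search the literature, so my account of work not described in [5] is from memory.

### What is new

The contribution is the proof in Section 2. For a planar bipartite graph, Euler's formula gives $m-2y\le 2x-4$. The Theorem says that for a 1-planar one,
$$m-2y\le 3(2x-4).$$
We deduce the second inequality directly from the first. The factor 3 arises because a given vertex comes first among three with probability $1/3$.

The proof needs no auxiliary multigraph, separating cycles, classification of faces or charging scheme. It does not treat disconnected graphs or small $x$ separately. The non-1-planarity of $K_{3,7}$ becomes a consequence, since $21>20$. We use only the following textbook fact.

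**Planar bound.** *A planar bipartite graph with $n\ge3$ vertices has at most $2n-4$ edges.*

The individual tools are classical. Drawing an arc alongside two half-edges at a crossing is standard for 1-planar graphs and appears, for example, in [4, 5]. The random ordering is borrowed from the probabilistic proof of the Caro–Wei bound for independent sets. Applying Euler's formula to a random subgraph is the idea of the probabilistic proof of the crossing lemma. Both of those proofs can be found in [1].

## 2. Proof of the upper bound

Among all 1-planar drawings of all bipartite graphs with parts $X,Y$ and exactly $m$ edges, choose one with the fewest crossings. The desired inequality involves only $x$, $y$ and $m$, so we may assume that this is a drawing of $G$.

**Step 1. Every non-isolated vertex $v\in Y$ has an uncrossed edge.**

Suppose that all edges at $v$ are crossed. Let one of them, $va$, cross the edge $wb$ at the point $p$, where $a,b\in X$. The part of $va$ from $v$ to $p$ and the part of $wb$ from $p$ to $b$ contain no other crossing, and they are consecutive around $p$. So we can draw an arc from $v$ to $b$ alongside them that crosses nothing.

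Delete the edge $vb$ if it exists, and otherwise delete $va$. Then insert the new arc as the edge $vb$. The graph is still simple and bipartite, with parts $X,Y$ and $m$ edges. A crossed edge has been replaced by an uncrossed one, which contradicts the choice of the drawing.

**Step 2. Select claws by a random ordering.**

For each $v\in Y$ of degree $d\ge3$, fix a list $e_1,\dots,e_d$ of its edges in which $e_1$ is uncrossed. Call the $d-2$ sets
$$\{e_1,e_2,e_i\},\qquad 3\le i\le d,$$
the *claws at $v$*. The total number of claws is at least
$$\sum_{v\in Y}(\deg v-2)=m-2y .$$

The *rivals* of a claw at $v$ are the ends in $Y$ of the edges that cross an edge of the claw. They differ from $v$, because edges with a common end do not cross. There are at most two of them, because $e_1$ is uncrossed and the other two edges are each crossed at most once.

Order $Y$ uniformly at random. Say that a claw at $v$ *wins* if $v$ precedes all rivals of that claw. Each claw wins with probability at least $1/3$. By linearity of expectation, we can fix an ordering in which the number $k$ of winning claws satisfies
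$$m-2y\le 3k. \tag{1}$$

**Step 3. The winning claws form a planar graph.**

Let $S$ be the set of vertices of $Y$ at which some claw wins. Let $P$ be the subgraph of $G$ with vertex set $X\cup S$ whose edges are those of the winning claws. No two edges of $P$ cross: if a winning claw at $v$ crossed a winning claw at $w$, then each of $v,w$ would precede the other.

Any $j\ge1$ claws at the same vertex have exactly $j+2$ edges in their union, so $P$ has $k+2|S|$ edges. If $S\ne\emptyset$, the planar bound gives $k+2|S|\le 2(x+|S|)-4$, that is,
$$k\le 2x-4. \tag{2}$$
If $S=\emptyset$, then $k=0$ and (2) holds because $x\ge2$.

By (1) and (2), $m-2y\le 6x-12$. $\qquad\blacksquare$

## 3. The bound is attained

Sharpness is due to Czap, Przybyło and Škrabuľáková [4]. We include a construction for completeness.

For $x=2$, the planar graph $K_{2,y}$ has $2y=6x+2y-12$ edges. Now let $x\ge3$ and $y\ge 6x-12$.

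Take a triangle $a_1a_2a_3$ with centroid $o$, and let $v_i$ be the midpoint of $oa_i$. Join every $v_i$ to every $a_j$ by a straight segment. The edges $v_ia_i$ are uncrossed. For $i\ne j$, the edge $v_ia_j$ runs inside the triangle $oa_ia_j$ and crosses only $v_ja_i$. This is a 1-planar drawing of $K_{3,3}$ inside a triangle, with one part at the corners.

Take a triangulation of the sphere with vertex set $X$, and put a homeomorphic copy of this drawing into each of its $2x-4$ faces. This creates $6x-12$ vertices of degree 3. Replace one edge of the triangulation by $y-(6x-12)$ uncrossed paths of length two drawn alongside it, and delete all other edges of the triangulation. Let $Y$ be the set of all new vertices.

The result is a bipartite 1-planar graph with parts of sizes $x$ and $y$. Its number of edges is
$$3(6x-12)+2\bigl(y-(6x-12)\bigr)=6x+2y-12 .$$
This completes the proof of the Theorem. $\qquad\blacksquare$
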